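# The number and typical structure of convex rank tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton, Pachter, Shiu, Sturmfels and Wienand proved that convex rank tests are in bijection with semigraphoids. We sharpen this to an explicit classification of all but an exponentially small fraction of the tests, and show that there are $(2+o(1))\,2^{\binom n2 2^{n-3}}$ of them. We also show that the numbers of faces and of rays of the submodular cone are $(\alpha+o(1))^{2^n}$ and $(\beta+o(1))^{2^n}$ for finite constants $\alpha,\beta$. This improves both of the best known bounds on the number of rays. Finally, we determine the logarithm of the number of pre-convex rank tests asymptotically.

## 1. Known and new results

A *convex rank test* is a partition of $S_n$ given by a fan that coarsens the braid fan. Write $(ij|K)$ for the statement $i\perp\!\!\!\perp j\mid K$, where $i\ne j$ and $K\subseteq[n]\setminus\{i,j\}$. Write $Kl$ for $K\cup\{l\}$. A set $M$ of statements is a *semigraphoid* if

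$$(ij|Kl),\ (il|K)\in M\ \Longrightarrow\ (ij|K),\ (il|Kj)\in M. \tag{SG}$$

The main theorem of [1, Theorem 3] says that recording the statements that label the removed walls is a bijection from convex rank tests to semigraphoids. We use this theorem throughout.

The paper [1] also studies two related classes.

- *Pre-convex* tests are the partitions of $S_n$ into sets $\mathcal L(P)$ of linear extensions of posets.
- *Submodular* tests are the convex tests whose fan is the normal fan of a polytope. They correspond to the faces of the cone $\mathbf C_n$ of submodular functions. The coarsest nontrivial ones correspond to its rays, taken modulo modular functions.

Let $p_n$, $c_n$ and $f_n$ count the pre-convex, convex and submodular tests, and let $t_n$ count the rays. Logarithms are to base 2.

### Previous work

Reading [2] extended the bijection of [1] to a local criterion for coarsening general polyhedral complexes, and to oriented matroids. These theorems describe the tests as the solutions of a system of local conditions. They do not say how many solutions there are, or what the solutions look like.

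It is known that $c_3=22$, $c_4=26424$ and $f_4=22108$ [1, 3]. Boege and Kahle [4] constructed $2^{\Omega(n2^n)}$ gaussoids, which are special semigraphoids. I know of no earlier asymptotic formula for $c_n$, or even for $\log c_n$.

For rays, $t_4=37$ and $t_5=117978$ [1, 8]. The best asymptotic bounds I know are those of Loho, Padrol and Poullot [6], which improve on Haiman and Yao [5]:

$$2^{2^{n-2}}\le t_n\le n^{2^n}\qquad\text{for large } n. \tag{1}$$

These leave the order of magnitude of $\log t_n$ open.

### New results

Let $\mathcal E$ and $\mathcal O$ be the sets of statements with $|K|$ even and odd, respectively. For $n\geq 3$ each has size

$$m=\binom n2 2^{n-3}.$$

The two premises of (SG) have opposite parities, so every subset of $\mathcal E$ or of $\mathcal O$ is a semigraphoid. Our main theorem is an asymptotic converse.

**Theorem 1.** The number of convex rank tests, equivalently of semigraphoids, is

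$$c_n=2^{m+1}\left(1+\frac{n(n-1)}{2^n}+O(3^{-n})\right).$$

Thus, after discarding a fraction $n(n-1)2^{-n}+O(3^{-n})$ of the tests, the bijection of [1] becomes a bijection onto the family of *all* subsets of $\mathcal E$ and *all* subsets of $\mathcal O$. All but a fraction $O(3^{-n})$ of semigraphoids have at most one statement of their minority parity.

Walls of a single parity correspond to commuting adjacent transpositions. So in almost every convex rank test, every class is the vertex set of a cubical face of the permutohedron.

**Theorem 2.** For all $n$ we have $f_n<11.58^{\,2^n}$. The limits

$$\alpha=\lim_{n\to\infty} f_n^{1/2^n},\qquad \beta=\lim_{n\to\infty} t_n^{1/2^n}$$

exist, and satisfy $2.32\le\alpha\le 11.58$ and $1.44\le\beta\le 8$.

In particular $\log t_n=\Theta(2^n)$. The base $n$ in the upper bound of (1) is replaced by a constant. Since $1.44>\sqrt2$, the lower bound of (1) is more than squared.

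**Theorem 3.** $\log p_n=\tfrac12\, n!\log n+O(n!)$.

**Methods.** The proof of Theorem 1 follows the plan used to count independent sets in the hypercube: two ground states and a sum over connected defects [9, 10]. It uses a Kleitman–Winston fingerprint [11] for small defects and a Peierls-type argument for large ones. An extra difficulty is that (SG) allows both premises to be present, so semigraphoids are not the independent sets of a graph. Theorem 2 uses Studený's encoding of faces by integer vectors, called imsets [7]. It also uses a many-fibre version of the gluing of two functions in [6].

## 2. Semigraphoids as a weighted sum

In Sections 2–5, $n$ is large and all asymptotic estimates are uniform. Every argument remains valid when the two parities are exchanged.

Let $Q_n$ be the cube whose vertices are the subsets of $[n]$. We use three standard facts.

- **(F1)** A graph with $N$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$, has at most $N\Delta^{2s}$ nonempty connected vertex sets of size at most $s$. (Walk around a spanning tree.)
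- **(F2)** For $\theta\ge1$, a set of size at most $\theta s$ has at most $(3\theta)^s$ subsets of size at most $s$.
- **(F3)** A nonempty vertex set $Y$ of $Q_n$ spans at most $\frac12|Y|\log|Y|$ edges. Equivalently, at least $|Y|\log(2^n/|Y|)$ edges leave $Y$ [12].

### Squares

As in [3], identify $(ij|K)$ with the square of $Q_n$ with vertices $K,Ki,Kj,Kij$. It has *directions* $i,j$ and *level* $|K|$. Two distinct squares share at most one edge.

Call two squares *adjacent* if they share an edge and have opposite parities. Write $N(\cdot)$ for neighbourhoods in this bipartite graph, and put $d=n-2$.

A square of level $k$ has $k$ neighbours of level $k-1$ across each of its two bottom edges. It has $d-k$ neighbours of level $k+1$ across each of its two top edges. The graph is therefore $2d$-regular.

If $l$ is not a direction of the square $u$, let $u^l$ be the parallel square obtained by flipping coordinate $l$. Its parity is opposite to that of $u$. If $u,v$ are adjacent, with directions $\{i,j\}$ and $\{i,l\}$, then $u^l,v^j$ are adjacent too. Axiom (SG) says exactly that, for all such pairs,

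$$\{u,v\}\subseteq M\iff\{u^l,v^j\}\subseteq M. \tag{2}$$

### Weights

Fix $A\subseteq\mathcal O$. By (2), a set $B\subseteq\mathcal E$ makes $A\cup B$ a semigraphoid if and only if the following hold for all adjacent $u\in A$ and $v\in\mathcal E$.

- If $v^j\notin A$, then $v\notin B$. We say that $v$ is *killed*.
- If $v^j\in A$, then $v\in B\iff u^l\in B$. We say that $v$ and $u^l$ are *tied*. Both lie in $N(A)$.

Ties generate an equivalence relation on $N(A)$. Call a class *free* if it contains no killed square, and let $\kappa(A)$ be the number of free classes. The number of admissible sets $B$ is $2^m\omega(A)$, where

$$\omega(A)=2^{\kappa(A)-|N(A)|}.$$

The two rules give the following fact.

> **(★)** If $v$ lies in a free class and is adjacent to $u\in A$, then that class contains a square with the same directions as $u$.

In particular, free classes have at least two elements. Also, each tie is determined by the ordered pair $(u,v^j)$ of distinct elements of $A$. Hence

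$$\omega(A)\le2^{-|N(A)|/2},\qquad \kappa(A)\le|A|(|A|-1). \tag{3}$$

So a singleton has weight $4^{-d}$.

Let $V(A)$ be the set of vertices of the squares in $A$. Call a nonempty set $A$ *connected* if $V(A)$ induces a connected subgraph of $Q_n$. The components of $V(A)$ split an arbitrary $A$ into connected sets $A_1,\dots,A_s$.

The sets $N(A_a)$ are disjoint, because any two edges of a square are at distance at most one. Moreover $u$ and $v^j$ share an edge, so if both lie in $A$ then they lie in the same component. Therefore

$$\omega(A)=\omega(A_1)\cdots\omega(A_s). \tag{4}$$

### Reduction to two estimates

Put $\psi=\lceil n^{2/3}\rceil$. With respect to $A$, an edge of $Q_n$ is

- *empty* if it lies in no square of $A$,
- *heavy* if it lies in at least $\psi$ squares of $A$,
- *light* otherwise.

Call $A$ *dense* if at least $5/6$ of all edges are heavy, and *sparse* otherwise. Subsets of sparse sets are sparse. The same definitions apply to subsets of $\mathcal E$.

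**Proposition 4.** At most $2^{2m/3+o(m)}$ semigraphoids have both their odd part and their even part dense.

**Proposition 5.** The sum of $\omega(A)$ over all connected sparse $A\subseteq\mathcal O$ with $|A|\ge2$ is $O(3^{-n})$.

*Proof of Theorem 1.* The total weight of the singletons is $\lambda=m4^{-d}=n(n-1)2^{-n}$. By (4) and Proposition 5, the number of semigraphoids with sparse odd part is at most

$$2^m\prod_{A\text{ connected, sparse}}(1+\omega(A))\le 2^m\exp\bigl(\lambda+O(3^{-n})\bigr)=2^m\bigl(1+\lambda+O(3^{-n})\bigr).$$

The same bound holds for those with sparse even part. Proposition 4 now gives the upper bound on $c_n$.

Exactly $2^m(1+\lambda)$ semigraphoids have at most one odd statement, and equally many have at most one even statement. At most $(m+1)^2$ have both properties. This gives the lower bound and the last assertion of the theorem. The remaining assertion follows because exactly $2^{m+1}-1$ sets lie within one parity. ∎

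## 3. Proof of Proposition 4

Let $M=A\cup B$ be a semigraphoid with $A\subseteq\mathcal O$ and $B\subseteq\mathcal E$ both dense. First specify the $A$-heavy and the $B$-heavy edges. There are at most $4^{n2^{n-1}}=2^{o(m)}$ choices.

Call a square *covered* if it is even and has an $A$-heavy edge, or is odd and has a $B$-heavy edge. By double counting, at most one sixth of all $2m$ squares have no $A$-heavy edge. The same holds for $B$. So at most $2m/3$ squares are uncovered, and there are at most $2^{2m/3}$ choices for the uncovered part of $M$.

A covered square $v\in M$ has $\psi$ neighbours $u\in M$ across a single edge. By (2), these give $\psi$ pairs $\{u^l,v^j\}\subseteq M$, each of which implies $v$. The pairs are disjoint, because their values of $j$ differ.

Select each element of $M$ independently with probability $p=\psi^{-1/3}$. Then add each covered $v\in M$ for which none of its $\psi$ pairs was selected. The resulting set $R$ has expected size at most

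$$2m\bigl(p+(1-p^2)^\psi\bigr)=o(m).$$

Fix an outcome of at most this size. The semigraphoid generated by $R$ is contained in $M$ and contains every covered square of $M$. So $R$ determines the covered part of $M$. There are $2^{o(m)}$ choices for $R$, which proves the proposition. ∎

## 4. Proposition 5: small sets

This section treats connected sets with $|N(A)|\le2^{n/1000}$.

**Lemma 6.** Let $F\subseteq\mathcal E$ with $|F|\le2^{n/1000}$, and put

$$C(F)=\{u\in\mathcal O:\ |N(u)\setminus F|<d/60\}.$$

Then $|C(F)|\le|F|/4$.

*Proof.* We may assume that $F$ is nonempty. A square of $C(F)$ of level $k<d/30$ has at least $d$ neighbours in $F$ at level $k+1$. Each square of level $k+1$ has $2(k+1)\le d/15+2$ neighbours at level $k$. So at most $(1/15+o(1))|F|$ squares of $C(F)$ have level below $d/30$. The same bound holds for levels above $29d/30$.

For any other $u\in C(F)$, each edge of $u$ lies in at least $d/30$ even squares, and hence in at least $d/60$ squares of $F$. Let $R$ be the set of all edges that lie in at least $d/60$ squares of $F$. Then

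$$|R|\le240|F|/d\le|F|.$$

The edges of $R$ in direction $i$ form a vertex set $R_i$ of $Q_{n-1}$. A square with direction $i$ and with all its edges in $R$ is an edge spanned by $R_i$. Each square has two directions, so by (F3) the number of squares with all edges in $R$ is at most

$$\tfrac14\sum_i|R_i|\log|R_i|\le\tfrac14\cdot\frac{240|F|}{d}\cdot\frac n{1000}=(0.06+o(1))|F|.$$

Finally, $2/15+0.06<1/4$. ∎

Let $A$ be connected, with $g=|N(A)|\le2^{n/1000}$. Call an edge *rich* if it lies in a square of $A$ and in at least $d/2$ even squares. These even squares all belong to $N(A)$, so there are at most $8g/d$ rich edges. In each square of $A$, either both top edges or both bottom edges are rich.

**Case $g<15n$.** There are $O(1)$ rich edges, and two edges determine a square. So $|A|=O(1)$. By (F1) there are at most $2^nn^{O(1)}$ such sets $A$, and by (3) each has weight $O(2^{-g})$.

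Suppose $A$ contains distinct squares $u,u'$. At least three edges of $u'$ are not edges of $u$, and across these $u'$ has at least $d$ neighbours. At most $3\cdot4$ of those neighbours also contain an edge of $u$. Hence $g\ge3d-12$. The total weight of the sets with $|A|\ge2$ in this case is therefore at most $n^{O(1)}4^{-n}=O(3^{-n})$.

**Case $g\ge15n$.** Let $W\subseteq V(A)$ be the set of endpoints of rich edges, so $|W|\le16g/d$. Each vertex of $V(A)$ is within distance one of $W$. Hence $W$ is connected in the graph that joins vertices at distance at most three. This graph has degree at most $n^3$, so by (F1) there are at most $2^nn^{O(g/n)}$ choices for $W$.

Build $S\subseteq A$ greedily. Start with $S=\emptyset$, and as long as some $u\in A$ has at least $d/60$ neighbours outside $N(S)$, add $u$ to $S$. At the end,

$$|S|\le60g/d,\qquad A\subseteq C(N(S)).$$

Every square of $S$ is among the at most $n^2|W|$ squares that meet $W$. By (F2), there are $n^{O(g/n)}$ choices for $S$ given $W$. By Lemma 6, there are at most $2^{g/4}$ choices for $A$ given $S$.

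By (3), the total weight for a given $g$ is thus at most

$$2^n\,n^{O(g/n)}\,2^{g/4}\,2^{-g/2}\le2^{n-g/5}.$$

The sum over $g\ge15n$ is $O(4^{-n})$.

## 5. Proposition 5: large sets

Fix a small constant $\varepsilon>0$. Call a square *polar* if its level lies outside $[\varepsilon d,(1-\varepsilon)d]$. By the binomial tail bound, we can choose $\varepsilon$ so that there are at most $2^{n/2000}$ polar squares. A nonpolar square has at least $\varepsilon d$ neighbours across each of its edges.

Let $A$ be connected and sparse, with $|N(A)|>2^{n/1000}$. Call a square of either parity

- *full* if all its edges are heavy,
- *void* if all its edges are empty,
- *bad* otherwise.

Let $b$ be the number of bad squares. We will show that the total weight of the sets with a given $b$ is at most $2^{-\varepsilon b/16+o(b)}$.

### Step 1. The number of bad squares controls the size

For a vertex $x$, let $h_x$ and $z_x$ be the numbers of heavy and empty edges at $x$. Put

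$$\delta_x=n-\max(h_x,z_x),\qquad\delta=\sum_x\delta_x.$$

Squares at $x$ correspond to pairs of edges at $x$. So the number of bad squares at $x$ is at least

$$\binom n2-\binom{h_x}2-\binom{z_x}2\ge\frac{(n-1)\delta_x}2.$$

This inequality is clear if $h_x=z_x=0$. Otherwise it follows from $\binom{h_x}2+\binom{z_x}2\le\frac n2(\max(h_x,z_x)-1)$. Summing over $x$ gives $\delta\le8b/(n-1)$.

Let $Y=\{x:h_x>z_x\}$, a subset of $V(A)$. Call an edge at $x$ *exceptional at $x$* if either $x\in Y$ and the edge is not heavy, or $x\notin Y$ and the edge is not empty. Exactly $\delta_x$ edges are exceptional at $x$. Observe that:

- each light edge is exceptional at both ends;
- each edge leaving $Y$ is exceptional at one end at least;
- each vertex of $V(A)\setminus Y$ has an exceptional edge.

So there are at most $\delta$ light edges, at most $\delta$ edges leaving $Y$, and at most $\delta$ vertices in $V(A)\setminus Y$.

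We claim that $|Y|=O(\delta)$. This is trivial if $\delta\ge2^n$. Otherwise, sparseness gives

$$n|Y|-\delta\le\sum_xh_x\le\tfrac56\,n2^n,$$

so $|Y|\le\frac67\,2^n$. Then (F3) gives $|Y|\log(7/6)\le\delta$, which proves the claim. Consequently

$$\delta=O(b/n),\qquad|V(A)|=O(b/n),\qquad|N(A)|\le n^2|V(A)|=O(bn). \tag{5}$$

Since $|N(A)|>2^{n/1000}$, it follows that $b\ge2\cdot2^{n/2000}$. So at least $b/2$ bad squares are nonpolar.

### Step 2. There are few profiles

The *profile* of $A$ consists of the labels (empty, light, heavy) of all edges, together with the set of squares of $A$ that have a light edge.

A profile is specified by the following data, which we count using (5).

1. The set $V(A)$ and its subset $Y$. By (F1) there are at most $2^nn^{O(b/n)}$ choices.
2. The exceptional vertex–edge pairs, with their labels. Their vertices lie in $V(A)$, so by (F2) there are $n^{O(b/n)}$ choices. All edge labels are now determined.
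3. For each light edge, the squares of $A$ containing it. There are at most $n^\psi$ choices per edge.

So the number of profiles with a given $b$ is at most

$$2^{\,n+O(b\psi\log n/n)}=2^{o(b)}.$$

### Step 3. Few free classes meet a heavy edge

Let $\kappa^*$ be the number of free classes that contain a square with a heavy edge. Take such a class, and let $i$ be the direction of that edge. By (★), the class contains squares $v_j$ with directions $\{i,j\}$ for $\psi$ distinct values of $j$. Each $v_j$ lies in $N(A)$, so it is full or bad.

There are at most $2b/\psi$ classes in which at least half of the $v_j$ are bad.

In every other such class, at least $\psi/2$ of the $v_j$ are full. Apply (★) to each full $v_j$ across one of its edges of direction $j$. For each such $j$, the class contains squares with directions $\{j,j'\}$ for $\psi$ distinct values of $j'$. So the class contains at least $\psi^2/4$ squares. By (5),

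$$\kappa^*\le\frac{2b}\psi+\frac{4|N(A)|}{\psi^2}=O(bn^{-1/3}). \tag{6}$$

### Step 4. Each profile has small weight

Fix a profile. For odd squares $u$ and even squares $v$, define

$$y(u)=\begin{cases}1&u\text{ is full,}\\0&\text{otherwise,}\end{cases}\qquad\quad
y(v)=\begin{cases}1&v\text{ is void,}\\0&v\text{ has a heavy edge,}\\ 1/2&\text{otherwise.}\end{cases}$$

A square of $A$ is either full or has a light edge. So at most $2^{\sum_uy(u)}$ sets $A$ have this profile.

The even squares outside $N(A)$ are exactly the void ones. A free class not counted by $\kappa^*$ has at least two elements, each with $y=1/2$. Hence

$$m-|N(A)|+\kappa(A)\le\sum_vy(v)+\kappa^*.$$

By (6), the total weight of the sets with this profile is at most $2^{-D+o(b)}$, where

$$D=m-\sum_uy(u)-\sum_vy(v)=\frac1{2d}\sum_{u\sim v}\bigl(1-y(u)-y(v)\bigr).$$

The last sum is over adjacent pairs, and the equality uses $2d$-regularity. Every term is nonnegative, since $y(u)=1$ forces $y(v)=0$.

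Each nonpolar bad square $s$ belongs to at least $\varepsilon d$ pairs whose term is at least $1/2$:

- If $s$ has a light edge, take the pairs across that edge. They have $y(u)=0$ and $y(v)\le1/2$.
- Otherwise $s$ has both a heavy edge and an empty edge, so $y(s)=0$. Take the pairs across the heavy edge if $s$ is odd, and across the empty edge if $s$ is even. Their terms equal 1.

Each pair is counted at most twice, so

$$D\ge\frac1{2d}\cdot\frac12\cdot\frac b2\cdot\frac{\varepsilon d}2=\frac{\varepsilon b}{16}.$$

By Step 2, the total weight for a given $b$ is at most $2^{-\varepsilon b/16+o(b)}$. The sum over $b\ge2^{n/2000}$ is $O(4^{-n})$. Together with Section 4, this proves Proposition 5 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Put $q=2^n$, and let $\mathbf e_K$, for $K\subseteq[n]$, be the unit vectors of $\mathbb R^q$. The cone $\mathbf C_n$ is full-dimensional and is defined by the inequalities $\langle a_{ij|K},w\rangle\ge0$, where

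$$a_{ij|K}=\mathbf e_{Ki}+\mathbf e_{Kj}-\mathbf e_K-\mathbf e_{Kij}.$$

Equivalently, each function $\partial_iw(S)=w(Si)-w(S)$, defined for $S\not\ni i$, is nonincreasing. The lineality space consists of the modular functions and has dimension $n+1$.

### Upper bounds

Let $\Phi$ be a face of codimension $c$. Choose $c$ linearly independent defining vectors $a_1,\dots,a_c$ that vanish on $\Phi$. They cut out the linear span of $\Phi$.

For positive integers $\mu_1,\dots,\mu_c$, the vector $u=\sum_s\mu_sa_s\in\mathbb Z^q$ satisfies

$$\Phi=\mathbf C_n\cap u^\perp,\qquad\|u\|_1\le4\sum_s\mu_s.$$

So $u$ determines $\Phi$, and then it determines $\mu$ by linear independence. For $0<x<1$, summing over all pairs $(\Phi,\mu)$ gives

$$\sum_\Phi\left(\frac{x^4}{1-x^4}\right)^{\operatorname{codim}\Phi}\le\sum_{u\in\mathbb Z^q}x^{\|u\|_1}=\left(\frac{1+x}{1-x}\right)^q. \tag{7}$$

At $x=2^{-1/4}$ the left side equals $f_n$, and $(1+x)/(1-x)<11.58$. This proves the first assertion.

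Rays have codimension $q-n-2$. Keeping only their terms in (7), for fixed $x$, gives

$$\limsup_{n\to\infty}t_n^{1/q}\le\frac{(1+x)(1-x^4)}{(1-x)\,x^4}.$$

The right side tends to 8 as $x\to1$.

### The limit for faces

This step uses only the gluing of two functions, as in [6]. Take $w_0,w_1$ in the relative interiors of any two faces of $\mathbf C_n$. For $S\subseteq[n]$, put

$$w(S)=w_0(S),\qquad w(S\cup\{n+1\})=w_1(S)-\sum_{i\in S}\gamma_i.$$

Then $w$ is submodular exactly when $\gamma_i\ge\max_S(\partial_iw_1(S)-\partial_iw_0(S))$ for every $i\in[n]$. For each $i$ we may choose equality or strict inequality.

The set of inequalities tight at $w$ determines the two faces and these $n$ choices. Hence $f_{n+1}\ge2^nf_n^2$. The sequence $(2^{n+1}f_n)^{1/2^n}$ is therefore nondecreasing, and it is bounded by the first assertion. So $\alpha$ exists, and

$$\alpha\ge(32\cdot22108)^{1/16}>2.32.$$

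### The limit for rays

Fix $k\ge3$. Let $\mathcal R_k$ contain one representative $g$ of each ray of $\mathbf C_k$ on which $\partial_1g$ is nonconstant. By scaling and adding a modular function, arrange that

$$\partial_1g(\emptyset)=1,\qquad\partial_1g([k]\setminus1)=0.$$

Every ray has some nonconstant $\partial_i$, so $|\mathcal R_k|\ge t_k/k$ by symmetry. The functions with constant $\partial_1$ form a face isomorphic to $\mathbf C_{k-1}$, modulo modular functions. So we also have $|\mathcal R_k|=t_k-t_{k-1}$.

**Lemma 7.** For fixed $k\ge3$ and $r\to\infty$, we have $t_{k+r}\ge|\mathcal R_k|^{(1-o(1))2^r}$.

*Proof.* We prescribe a ray on almost every fibre of $Q_k\times Q_r$ over $Q_r$. The remaining fibres are used to force all the scales to agree.

**A small connected set.** There is a connected set $Z\subseteq Q_r$ of size $o(2^r)$ such that every $z\notin Z$ has an upper neighbour in $Z$.

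To construct it, put $a=\lfloor r/2\rfloor$. Select each subset of $[a]$ independently with probability $p=a^{-1/2}$, and add the subsets that have no selected upper neighbour. The resulting family $Z_0$ has expected density at most $p+(1-p/2)^a=o(1)$. Fix an outcome of at most this density and put

$$Z=\{z\subseteq[r]:\ z\cap[a]\in Z_0\ \text{ or }\ z\subseteq[a]\}.$$

This set has the required size and upper neighbours. It is connected because each $z\in Z$ is joined inside $Z$ to $z\cap[a]$.

**Potentials.** Define functions $\phi_1,\dots,\phi_k$ on $Q_r$ as follows.

- For $y\in Z$, put $\phi_1(y)=|y|+\eta_y$, with distinct numbers $\eta_y\in(0,1)$. For $z\notin Z$, let $\phi_1(z)$ be the minimum of $\phi_1$ over the upper neighbours of $z$ in $Z$. Call the minimizer the *parent* of $z$.
- For $z\in Z$, put $\phi_2(z)=|z|+\frac12(-1)^{|z|}$ and $\phi_3(z)=|z|-\frac12(-1)^{|z|}$.
- In all other cases put $\phi_i(z)=|z|$.

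For each edge $z\subset y$ of $Q_r$ we have $\phi_i(z)\le\phi_i(y)$. Call the edge *$i$-flat* if equality holds.

The 1-flat edges are exactly the parent edges. The edges that are 2-flat or 3-flat are exactly the edges inside $Z$. There are no other flat edges. In particular, the flat edges connect all of $Q_r$.

**The function.** Let $h(S)=\min(|S|,1)$ for $S\subseteq[k]$. This function spans a ray. Indeed, all $a_{ij|K}$ with $K\ne\emptyset$ vanish on $h$. On any function with this property, the identities $a_{ij|\emptyset}+a_{il|j}=a_{il|\emptyset}+a_{ij|l}$ force all the $a_{ij|\emptyset}$ to take a common value.

For $g\in\mathcal R_k$ we have $\partial_1g\ge\partial_1h$, with equality at $\emptyset$ and at $[k]\setminus1$.

Put $g_z=h$ for $z\in Z$, and choose $g_z\in\mathcal R_k$ arbitrarily for each $z\notin Z$. Define

$$w(S,z)=g_z(S)-L\sum_{i\in S}\phi_i(z)-L'|z|^2.$$

The submodular inequalities with both directions in $[k]$ hold. Those with one direction $i\in[k]$ and the other along an edge $z\subset y$ read

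$$\partial_ig_z(S)-\partial_ig_y(S)+L\bigl(\phi_i(y)-\phi_i(z)\bigr)\ge0. \tag{8}$$

If the edge is not $i$-flat, then (8) holds for large $L$. If it is $i$-flat, then either $i=1$ and $g_y=h$, or $g_z=g_y=h$. In both cases (8) holds, with equality at $S=\emptyset$ and at $S=[k]\setminus i$. With $L$ fixed, the remaining inequalities hold for large $L'$. Thus $w\in\mathbf C_{k+r}$.

**Extracting a ray.** Write $w$ as a modular function plus a sum of ray generators, and let $w'$ be one of these generators. Every inequality tight at $w$ is tight at $w'$. Since $g_z$ spans a ray,

$$w'(\cdot,z)=\lambda_zg_z+\text{a modular function},\qquad\lambda_z\ge0.$$

At either end $z$ of an $i$-flat edge, our normalization gives

$$\lambda_z=\partial_iw'(\emptyset,z)-\partial_iw'([k]\setminus i,z).$$

The two tight inequalities in (8) show that the right side is the same at both ends. Since the flat edges connect $Q_r$, all the $\lambda_z$ are equal.

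The fibres of $w$ are not modular, so the common value is positive for at least one generator $w'$. The ray of this generator determines every $g_z$. Different choices of $(g_z)_{z\notin Z}$ therefore give different rays. ∎

By Lemma 7, for every $k\ge3$,

$$\liminf_{n\to\infty}t_n^{1/2^n}\ge|\mathcal R_k|^{1/2^k}\ge(t_k/k)^{1/2^k}.$$

Taking the upper limit in $k$ shows that $\beta$ exists. The case $k=5$ gives

$$\beta\ge(117978-37)^{1/32}>1.44.$$

This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

**Lower bound.** Every perfect matching in the graph of the permutohedron is a pre-convex test. This graph is bipartite and $(n-1)$-regular, with $N=n!/2$ vertices on each side. The Egorychev–Falikman theorem [13] says that a doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$. Hence

$$p_n\ge(n-1)^N\frac{N!}{N^N}\ge\left(\frac{n-1}3\right)^{n!/2}.$$

**Upper bound.** We first count the posets $P$ with $|\mathcal L(P)|=k$ that have a given linear extension, say the identity. Such a poset is determined by its incomparability graph $G$, which has three properties.

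1. $G$ has fewer than $k$ edges. The set $\mathcal L(P)$ is connected under adjacent transpositions, and each incomparable pair occurs in both orders. So each such pair is swapped along some edge of a spanning tree of $\mathcal L(P)$.
2. If $ab$ is an edge and $a<c<b$, then $ac$ or $cb$ is an edge, by transitivity. So the components of $G$ are intervals, and each edge $ab$ satisfies $|a-b|\le2\max(\deg a,\deg b)$.
3. If $G$ has $\rho$ nontrivial components, then $k\ge2^\rho\ge2\rho$, because $P$ is the ordinal sum of its restrictions to the components.

There are at most $n^{k/2}$ choices for the set of left endpoints of the nontrivial components. The list of their lengths is a composition of an integer at most $2k$, and so is the list of nonzero degrees. Each list can be chosen in at most $4^k$ ways.

Finally, for each vertex $a$, specify its neighbours $b$ with $|a-b|\le2\deg a$. There are at most $2^{8k}$ choices in total, and by property 2 they determine $G$. So there are at most $(2^{12}\sqrt n)^k$ such posets.

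List the classes of a pre-convex test so that each contains the lexicographically first permutation not yet covered. Their sizes form a composition of $n!$, for which there are at most $2^{n!}$ choices. Applying the bound above to each class in turn gives

$$p_n\le(2^{13}\sqrt n)^{n!}.$$

The two bounds prove Theorem 3. ∎

The exact values of $\alpha$ and $\beta$ remain open.

## References

1. J. Morton, L. Pachter, A. Shiu, B. Sturmfels, O. Wienand, *Geometry of rank tests*, arXiv:math/0605173. Expanded as *Convex rank tests and semigraphoids*, arXiv:math/0702564.
2. N. Reading, *Coarsening polyhedral complexes*, arXiv:1004.4194.
3. R. Hemmecke, J. Morton, A. Shiu, B. Sturmfels, O. Wienand, *Three counter-examples on semi-graphoids*, Combin. Probab. Comput. 17 (2008), 239–257.
4. T. Boege, T. Kahle, *Construction methods for gaussoids*, arXiv:1902.11260.
5. M. Haiman, Y. Yao, *Irreducibility of generalized permutohedra, supermodular functions, and balanced multisets*, arXiv:2303.05751.
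6. G. Loho, A. Padrol, G. Poullot, *Many rays of the submodular cone*, arXiv:2510.03177.
7. M. Studený, *Probabilistic Conditional Independence Structures*, Springer, 2005.
8. M. Studený, R. R. Bouckaert, T. Kočka, *Extreme supermodular set functions over five variables*, Research Report 1977, Institute of Information Theory and Automation, Prague, 2000.
9. A. D. Korshunov, A. A. Sapozhenko, *The number of binary codes with distance 2*, Problemy Kibernet. 40 (1983).
10. M. Jenssen, W. Perkins, *Independent sets in the hypercube revisited*, J. London Math. Soc. 102 (2020).
11. D. J. Kleitman, K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982).
12. L. H. Harper, *Optimal assignments of numbers to vertices*, J. SIAM 12 (1964); S. Hart, *A note on the edges of the n-cube*, Discrete Math. 14 (1976).
13. G. P. Egorychev, *The solution of van der Waerden's problem for permanents*, Adv. Math. 42 (1981); D. I. Falikman, Mat. Zametki 29 (1981).
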